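\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sc}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\diag}{\mathrm{diag}}

\title{Duality and multiplication of universal Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
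Fulton's universal Schubert polynomials deform the classical and quantum Schubert polynomials, with one parameter for each positive root. We prove the orthogonality relation that Fulton proposed for them: the dual basis is obtained by an involution which reflects the parameters. The involution can be omitted only in the quantum case, so an untwisted version conjectured by Kirillov is false. We also give a Monk formula, as a sum over lattice excursions of products of divided differences. Both results extend from Hessenberg matrices to arbitrary matrices, where the duality becomes transposition.
\end{abstract}

\maketitle

\section{Introduction}

Universal Schubert polynomials were introduced by Fulton \cite{fulton} to describe degeneracy loci for chains of vector bundle maps that need not be injective or surjective. They are built from the Hessenberg matrix
\begin{equation}\label{M}
M=\begin{pmatrix}
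x_1&g_{12}&g_{13}&\cdots&g_{1n}\\
-1&x_2&g_{23}&\cdots&g_{2n}\\
0&-1&x_3&&\vdots\\
\vdots&\ddots&\ddots&\ddots&g_{n-1,n}\\
0&\cdots&0&-1&x_n
\end{pmatrix}.
\end{equation}
Let $c_i(k)$ be the sum of the principal $i\times i$ minors of the leading $k\times k$ block of $M$. For $w\in S_n$, expand the Schubert polynomial $\Sc_w(x)$ in the products $\prod_{k<n}e_{i_k}(x_1,\dots,x_k)$ and replace each $e_i(x_1,\dots,x_k)$ by $c_i(k)$. The result is the \emph{universal Schubert polynomial} $\Sc_w(g)$, a polynomial in the $x_i$ and the $g_{ab}$. (Fulton writes $n+1$ for our $n$, and $g_a[b-a]$ for $g_{ab}$.) Its specializations include:
\begin{itemize}
\item[(a)] the Schubert polynomials of Lascoux and Sch\"utzenberger \cite{ls}, when all $g_{ab}=0$;
\item[(b)] the quantum Schubert polynomials of Fomin, Gelfand and Postnikov \cite{fgp}, when $g_{ab}=0$ for $b-a\ge2$;
\item[(c)] the quantum Schubert polynomials for partial flag varieties, see \cite[\S4]{fulton}.
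\end{itemize}

Put $K=\Z[g_{ab}:a<b]$. The polynomials $\Sc_w(g)$, $w\in S_n$, form a $K$-basis of the ring
$$
R_n=K[x_1,\dots,x_n]/(c_1(n),\dots,c_n(n)).
$$
Let $\langle f,h\rangle\in K$ be the coefficient of $\Sc_{w_0}(g)$ in $fh$, where $w_0\in S_n$ is the longest permutation. In case (a) this is the Poincar\'e pairing of the flag variety. Define an involution $\omega$ by
$$
\omega(x_a)=-x_{n+1-a},\qquad \omega(g_{ab})=(-1)^{b-a+1}g_{n+1-b,\,n+1-a}.
$$

\begin{question}[Fulton {\cite[\S4]{fulton}}]
Does $\omega$ carry the universal Schubert basis to its dual basis?
\end{question}

The answer is yes in the quantum case \cite{fgp,km}. Fulton expected the general case to be harder, and we have found no proof of it in the literature. Our first result settles the question.

\begin{theorem}\label{t1}
For all $u,v\in S_n$ we have
$$
\bigl\langle\, \Sc_u(g),\ \omega(\Sc_{vw_0}(g))\,\bigr\rangle=\delta_{uv}.
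$$
\end{theorem}

We prove a stronger statement, in which the $c_i(n)$ are not set to zero (Theorem~\ref{dual}). The main point is that $\sum_w\Sc_w(g)\otimes\omega(\Sc_{ww_0}(g))$ is a Bezoutian of $c_1(n),\dots,c_n(n)$.

Our second result concerns multiplication. Fulton \cite[Proposition~4.6]{fulton} gave a formula for the products $c_i(k)c_j(k)$. As far as we know, an analog of Monk's formula was available only for specializations such as those above. Call a sequence of positive integers $\gamma=(k,j_1,\dots,j_r,k)$ a \emph{$k$-excursion} if $r\ge1$, no $j_s$ equals $k$, and each step either goes up by any amount or goes down by one. An up step $a\to b$ has weight $g_{ab}$, a down step has weight $-1$, and $\wt(\gamma)$ is the product of the weights. Let $\partial_{ij}=(1-t_{ij})/(z_i-z_j)$ be the divided difference in variables $z_1,z_2,\dots$, where $t_{ij}$ is the transposition of $i$ and $j$. Set
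\begin{equation}\label{X}
X_k=z_k-\sum_{\gamma=(k,j_1,\dots,j_r,k)}\wt(\gamma)\,\partial_{kj_1}\partial_{kj_2}\cdots\partial_{kj_r}.
\end{equation}
Only finitely many terms act nontrivially on a given polynomial.

\begin{theorem}[Monk formula]\label{t2}
Let $w\in S_\infty$ and $k\ge1$. If $X_k\Sc_w(z)=\sum_v a_v(g)\,\Sc_v(z)$, then
$$
x_k\,\Sc_w(g)=\sum_v a_v(g)\,\Sc_v(g).
$$
\end{theorem}

It follows that the $X_k$ commute and determine all products $\Sc_u(g)\Sc_v(g)$ (Section~\ref{smonk}). They generalize the quantization operators of \cite{fgp}.

Kirillov \cite[\S7, Conjectures 1 and 2]{kirillov} conjectured an orthogonality relation without the involution, namely $\langle\Sc_u(g),\Sc_v(g)\rangle=\delta_{v,w_0u}$. We show in Section~\ref{sself} that this relation characterizes the quantum case. In particular it is false in $R_n$ for every $n\ge3$.

\begin{theorem}\label{t3}
Specialize the $g_{ab}$ to elements of a commutative ring. Then $\langle\Sc_u(g),\Sc_v(g)\rangle=\delta_{v,w_0u}$ for all $u,v\in S_n$ if and only if $g_{ab}=0$ whenever $b-a\ge2$.
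\end{theorem}

In Section~\ref{sgen} we replace \eqref{M} by a matrix with $n(n-1)$ independent off-diagonal entries. The operators \eqref{X} still commute and define a Schubert basis, and the dual basis comes from the transposed matrix. Section~\ref{sfinal} treats special cases, including coordinate rings of Hessenberg varieties and the additive inverse eigenvalue problem.

\section{Preliminaries and background on Schubert polynomials}

\subsection{Classical facts}
We refer to \cite{macdonald}. Let $z=(z_1,\dots,z_n)$ and $N=\binom n2$. Note that $\partial_{ji}=-\partial_{ij}$. For $v\in S_n$, the operator $\partial_v$ is the product of the $\partial_{i,i+1}$ along a reduced word of $v$. We have $\partial_v\Sc_u=\delta_{uv}$ when $\ell(u)=\ell(v)$, and
$$
\partial_{w_0}f=\prod_{i<j}(z_i-z_j)^{-1}\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma(f).
$$
The polynomials $\Sc_w(z)$, $w\in S_n$, form a basis of $\Z[z]$ over the symmetric polynomials. Their $\Z$-span has the products $\prod_{k<n}e_{i_k}(z_1,\dots,z_k)$, $0\le i_k\le k$, as a second basis.

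Write $\Sc^*_w(z)=\Sc_{ww_0}(-z_n,\dots,-z_1)$. The orthogonality and Cauchy formulas of Lascoux and Sch\"utzenberger \cite[Chapter~V]{macdonald} read
\begin{equation}\label{classical}
\partial_{w_0}\bigl(\Sc_u(z)\,\Sc^*_v(z)\bigr)=\delta_{uv},
\qquad
\prod_{1\le j<i\le n}(x_j-z_i)=\sum_{w\in S_n}\Sc_w(x)\,\Sc^*_w(z).
\end{equation}
For any $f,h$, the polynomial $f\,\partial_{ij}h-h\,\partial_{ij}f$ is symmetric in $z_i,z_j$, so it is killed by $\partial_{w_0}$. Hence
\begin{equation}\label{adj}
\partial_{w_0}(f\,\partial_{ij}h)=\partial_{w_0}(h\,\partial_{ij}f).
\end{equation}

Given elements $c_1,\dots,c_n$ of a commutative ring $A$, the \emph{splitting algebra}
$$
A[z]/(e_1(z)-c_1,\dots,e_n(z)-c_n)
$$
is a free $A$-module with basis $\{\Sc_w(z)\}_{w\in S_n}$. The operators $\partial_{ij}$ act $A$-linearly on it, and $\partial_{w_0}$ maps it to $A$. The basis elements have degree at most $N$, so any product of more than $N$ operators $\partial_{ij}$ acts as zero.

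\subsection{Universal Schubert polynomials}
Let $R=K[x_1,\dots,x_n]$. Denote by $P_k(t)$ and $Q_k(t)$ the determinants of the leading and the trailing $k\times k$ block of $M-tI$, with $P_0=Q_0=1$. Thus $P_k(t)=\sum_i c_i(k)(-t)^{k-i}$. Expansion along the last column gives
\begin{equation}\label{rec}
P_k(t)=(x_k-t)P_{k-1}(t)+\sum_{a<k}g_{ak}P_{a-1}(t).
\end{equation}
So $c_i(k)$ is a sum over the families of disjoint intervals in $[1,k]$ that cover $i$ points. An interval $[a,b]$ contributes the factor $g_{ab}$, or $x_a$ if $a=b$. The involution $\omega$ reflects each interval and multiplies it by $-1$ for each of its points. Therefore
\begin{equation}\label{omegaP}
\omega(P_k(t))=(-1)^kQ_k(-t),\qquad \omega(c_i(n))=(-1)^ic_i(n).
\end{equation}
The polynomial $\Sc_w(g)$ is unchanged under the embedding $S_n\subset S_{n+1}$ \cite[\S2]{fulton}, so it is defined for $w\in S_\infty$. For fixed $n$ we put
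$$
\Sc^*_w(g)=\omega(\Sc_{ww_0}(g)),\qquad \Lambda=K[c_1(n),\dots,c_n(n)]\subset R.
$$

\begin{lemma}\label{free}
The elements $c_1(n),\dots,c_n(n)$ are algebraically independent over $K$. Each of the families $\{\Sc_w(g)\}_{w\in S_n}$ and $\{\Sc^*_w(g)\}_{w\in S_n}$ is a basis of $R$ over $\Lambda$.
\end{lemma}

\begin{proof}
The part of highest degree in $x$ of $\Sc_w(g)\prod_ic_i(n)^{\alpha_i}$ is $\Sc_w(x)\prod_ie_i(x)^{\alpha_i}$. The latter products form a $\Z$-basis of $\Z[x]$. By induction on the degree in $x$, the former products form a $K$-basis of $R$. This proves the claims for $\{\Sc_w(g)\}$. The claim for $\{\Sc_w^*(g)\}$ follows because $\omega$ is an automorphism of $R$ that preserves $\Lambda$.
\end{proof}

Let $\tau:R\to\Lambda$ be the coefficient of $\Sc_{w_0}(g)$ in the basis $\{\Sc_w(g)\}$. The pairing $\langle f,h\rangle$ is obtained from $\tau(fh)$ by setting all $c_i(n)=0$.

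The first of the next two identities is known \cite[\S2]{fulton}, \cite[Corollary~4]{kirillov}.

\begin{lemma}\label{cauchy}
In $R[z]$ we have
$$
\prod_{i=1}^nP_{i-1}(z_i)=\sum_{w\in S_n}\Sc_w(g)\,\Sc^*_w(z),
\qquad
(-1)^N\prod_{i=1}^nQ_{n-i}(z_i)=\sum_{w\in S_n}\Sc^*_w(g)\,\Sc_w(z).
$$
\end{lemma}

\begin{proof}
In the Cauchy formula \eqref{classical}, the coefficient of each monomial in $z$ on the left is, up to sign, a product $\prod_{k<n}e_{i_k}(x_1,\dots,x_k)$. Apply the linear map that sends this product to $\prod_{k<n}c_{i_k}(k)$. This gives the first identity. Now extend $\omega$ to $R[z]$ by $\omega(z_i)=-z_{n+1-i}$, apply it to the first identity, and use \eqref{omegaP}.
\end{proof}

\section{Duality for $\Sc_w(g)$}\label{sdual}

In this section we prove Theorem~\ref{t1}. Let $x'=(x'_1,\dots,x'_n)$ be a second set of variables. For $f\in R$, write $f'$ for the result of replacing $x$ by $x'$ while keeping $g$ fixed. Define $b_{ij}\in K[x,x']$ by
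$$
B_i(t):=P_{i-1}(t)\,Q'_{n-i}(t)=\sum_{j=1}^n b_{ij}\,(-t)^{n-j}\qquad(1\le i\le n),
$$
and put $\Delta=\det[b_{ij}]_{1\le i,j\le n}$.

\begin{proposition}\label{bez}
The following formulas hold:
\begin{align}
c_j(n)-c_j(n)'&=\sum_{i=1}^n b_{ij}\,(x_i-x'_i)\qquad(1\le j\le n),\label{bez1}\\
\Delta&=\sum_{w\in S_n}\Sc_w(g)\,\Sc^*_w(g)'.\label{bez2}
\end{align}
\end{proposition}

\begin{proof}
Let $D_i$ be the determinant of $M-tI$ with the variables $x_{i+1},\dots,x_n$ replaced by $x'_{i+1},\dots,x'_n$. Then $D_i-D_{i-1}$ equals $x_i-x'_i$ times the minor obtained by deleting row $i$ and column $i$. Because $M$ is Hessenberg, this minor is block upper triangular, and it equals $P_{i-1}(t)Q'_{n-i}(t)$. Summing over $i$ gives
$$
P_n(t)-P'_n(t)=\sum_i(x_i-x'_i)B_i(t),
$$
which is \eqref{bez1}.

Next, we have
$$
\det[B_i(z_k)]=\Delta\cdot\det[(-z_k)^{n-j}]=(-1)^N\Delta\prod_{k<l}(z_k-z_l).
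$$
The determinant on the left is the antisymmetrization of $\prod_iB_i(z_i)$ in the variables $z$. With $\partial_{w_0}$ acting on $z$, Lemma~\ref{cauchy} now gives
$$
\Delta=\partial_{w_0}\Bigl((-1)^N\prod_iP_{i-1}(z_i)\prod_iQ'_{n-i}(z_i)\Bigr)
=\sum_{u,v}\Sc_u(g)\,\Sc^*_v(g)'\ \partial_{w_0}\bigl(\Sc^*_u(z)\Sc_v(z)\bigr).
$$
By \eqref{classical} this is \eqref{bez2}.
\end{proof}

\begin{theorem}\label{dual}
For all $u,v\in S_n$ we have $\tau\bigl(\Sc_u(g)\,\Sc^*_v(g)\bigr)=\delta_{uv}$ in $\Lambda$.
\end{theorem}

\begin{proof}
We use the standard passage from a Bezoutian to dual bases (cf.\ \cite{ss}). Work in $R\otimes_\Lambda R$, with $x_i=x_i\otimes1$ and $x'_i=1\otimes x_i$. There the left side of \eqref{bez1} vanishes. By Cramer's rule, $(x_i-x'_i)\Delta=0$ for every $i$. Hence
$$
(f\otimes1)\Delta=(1\otimes f)\Delta\qquad\text{for all }f\in R.
$$
Apply $\tau\otimes\mathrm{id}$ and use \eqref{bez2}. Since $\tau(\Sc_w(g))=\delta_{w,w_0}$ and $\Sc^*_{w_0}(g)=1$, we obtain
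$$
\sum_{w}\tau\bigl(f\,\Sc_w(g)\bigr)\,\Sc^*_w(g)=f.
$$
Take $f=\Sc^*_v(g)$ and compare coefficients in the basis $\{\Sc^*_w(g)\}$.
\end{proof}

Setting $c_1(n)=\dots=c_n(n)=0$ proves Theorem~\ref{t1}. We also get a formula of Vafa--Intriligator type for all structure constants; for the quantum case see \cite{km}.

\begin{corollary}
The coefficient of $\Sc_w(g)$ in $\Sc_u(g)\Sc_v(g)$, with respect to the $\Lambda$-basis $\{\Sc_w(g)\}$, is $\tau(\Sc_u(g)\Sc_v(g)\Sc^*_w(g))$. Moreover,
$$
J:=\det\Bigl[\frac{\partial c_j(n)}{\partial x_i}\Bigr]=\sum_{w\in S_n}\Sc_w(g)\,\Sc^*_w(g).
$$
If complex values of the $g_{ab}$ and the $c_j(n)$ are chosen so that the equations for $x$ have $n!$ distinct solutions $\xi$, then $\tau(f)=\sum_\xi f(\xi)/J(\xi)$.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{dual}. By \eqref{bez1}, $b_{ij}$ becomes $\partial c_j(n)/\partial x_i$ at $x'=x$, so the second claim follows from \eqref{bez2}. Thus the trace of multiplication by $f$ is $\sum_w\tau(f\Sc_w(g)\Sc^*_w(g))=\tau(fJ)$. Under the last hypothesis the specialized algebra is $\C^{n!}$. For the idempotent $\epsilon_\xi$ at a solution $\xi$, the trace formula gives $1=J(\xi)\tau(\epsilon_\xi)$.
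\end{proof}

\section{Excursions and the Monk formula}\label{smonk}

\subsection{Excursion operators}
We define the operators for an arbitrary matrix, since this generality is needed in Section~\ref{sgen}.

\begin{definition}\label{defX}
Let $G=(m_{ij})$ be an $n\times n$ matrix with zero diagonal over a commutative ring $A$. A \emph{$k$-excursion} is a sequence $\gamma=(k,j_1,\dots,j_r,k)$ in $[1,n]$ with $r\ge1$ and all $j_s\ne k$. Its weight is $\wt(\gamma)=m_{kj_1}m_{j_1j_2}\cdots m_{j_rk}$. On $A[z]$ define
$$
X_k(G)=z_k-\sum_\gamma\wt(\gamma)\,\partial_{kj_1}\cdots\partial_{kj_r},
\qquad
X^*_k(G)=z_k-\sum_\gamma\wt(\gamma)\,\partial_{kj_r}\cdots\partial_{kj_1}.
$$
\end{definition}

Only the terms with $r\le N$ can be nonzero. These operators commute with multiplication by symmetric polynomials, so they act on splitting algebras. Reversing excursions and using \eqref{adj}, we get
\begin{equation}\label{star}
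X^*_k(G)=X_k(G^{T}),\qquad \partial_{w_0}(h\cdot X_kf)=\partial_{w_0}(f\cdot X^*_kh).
\end{equation}
If $G$ is the off-diagonal part of \eqref{M}, then $X_k(G)$ is the operator \eqref{X}, restricted to excursions that stay in $[1,n]$.

\begin{lemma}\label{key}
Let $x_1,\dots,x_n\in A$, and let $F$ be a splitting algebra over $A$. Suppose that a row vector $v(t)=(v_1(t),\dots,v_n(t))\in A[t]^n$ satisfies
$$
v(z_k)\bigl(G+\diag(x)-z_kI\bigr)=0\quad\text{in }F^n\qquad(1\le k\le n).
$$
Then the element $\Pi=\prod_iv_i(z_i)$ of $F$ satisfies $X^*_k(G)\,\Pi=x_k\Pi$ for every $k$.
\end{lemma}

\begin{proof}
Fix $k$ and put $\Pi_j=v_j(z_k)\prod_{i\ne k}v_i(z_i)$, so that $\Pi_k=\Pi$. Multiplying the $j$th component of the hypothesis by $\prod_{i\ne k}v_i(z_i)$ gives
\begin{equation}\label{col}
(x_j-z_k)\Pi_j+\sum_{a\ne j}m_{aj}\Pi_a=0.
\end{equation}
Let $j\ne k$. The variables $z_j$ and $z_k$ occur in $\Pi_j$ only through the symmetric factor $v_j(z_j)v_j(z_k)$. Hence $\partial_{kj}\bigl((x_j-z_k)\Pi_j\bigr)=-\Pi_j$. Applying $\partial_{kj}$ to \eqref{col}, we find
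$$
\Pi_j=m_{kj}\,\partial_{kj}\Pi+\sum_{a\ne j,k}m_{aj}\,\partial_{kj}\Pi_a .
$$
Substitute this relation into itself repeatedly. The remainder vanishes after $N+1$ substitutions, and therefore
$$
\Pi_j=\sum m_{kj_1}m_{j_1j_2}\cdots m_{j_{r-1}j_r}\ \partial_{kj_r}\cdots\partial_{kj_1}\Pi,
$$
where the sum runs over $r\ge1$ and $j_1,\dots,j_r\ne k$ with $j_r=j$. Finally, \eqref{col} for $j=k$ reads $x_k\Pi=z_k\Pi-\sum_{j\ne k}m_{jk}\Pi_j$. The right side is $X_k^*(G)\,\Pi$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Let $G$ be the off-diagonal part of \eqref{M}. By Lemma~\ref{free} there is a unique $K$-linear bijection $\psi:K[z]\to R$ with
$$
\psi(\Sc_w(z))=\Sc_w(g)\quad(w\in S_n),\qquad \psi(e_j(z)f)=c_j(n)\,\psi(f).
$$

\begin{theorem}\label{monk}
For $f\in K[z]$ and $1\le k\le n$ we have $\psi(X_kf)=x_k\,\psi(f)$.
\end{theorem}

\begin{proof}
Let $F=R[z]/(e_j(z)-c_j(n):1\le j\le n)$ and $v_i(t)=P_{i-1}(t)$. The recurrence \eqref{rec} says that
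$$
v(t)(M-tI)=(0,\dots,0,P_n(t)).
$$
In $F[t]$ we have $P_n(t)=\prod_i(z_i-t)$, so $P_n(z_k)=0$. Thus Lemma~\ref{key} applies to $\Pi=\prod_iP_{i-1}(z_i)$.

By Lemma~\ref{cauchy} and \eqref{classical}, the identity $\psi(f)=\partial_{w_0}(f\,\Pi)$ holds for $f=\Sc_w(z)$. Both sides are $K$-linear and turn a factor $e_j(z)$ into $c_j(n)$, so it holds for all $f$. Using \eqref{star} we conclude that
\[
\psi(X_kf)=\partial_{w_0}(\Pi\cdot X_kf)=\partial_{w_0}(f\cdot X^*_k\Pi)=x_k\,\partial_{w_0}(f\,\Pi)=x_k\psi(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Only excursions with $r\le\ell(w)$ act nontrivially on $\Sc_w(z)$. Since down steps have size one, such an excursion stays in $[1,k+\ell(w)]$. Choose $n\ge k+\ell(w)$ so large that $w$, and all $v$ with $a_v(g)\ne0$, lie in $S_n$. Then apply Theorem~\ref{monk} to $f=\Sc_w(z)$.
\end{proof}

Combined with the classical Monk rule, Theorem~\ref{t2} takes the following form. Here $w\lessdot v$ denotes a cover relation in the Bruhat order.

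\begin{corollary}\label{explicit}
For $w\in S_\infty$ we have
\begin{align*}
x_k\Sc_w(g)={}&\sum_{j>k,\ w\lessdot wt_{kj}}\Sc_{wt_{kj}}(g)-\sum_{j<k,\ w\lessdot wt_{jk}}\Sc_{wt_{jk}}(g)\\
&-\sum_{\gamma=(k,j_1,\dots,j_r,k)}\wt(\gamma)\sum_{\ell(v)=\ell(w)-r}
\bigl(\partial_v\partial_{kj_1}\cdots\partial_{kj_r}\Sc_w(z)\bigr)\,\Sc_v(g).
\end{align*}
The expressions in parentheses are integers.
\end{corollary}

\begin{corollary}\label{prod}
The operators $X_1,\dots,X_n$ commute, and $\psi(f(X)h)=f\,\psi(h)$ for all $f\in R$ and $h\in K[z]$. In particular, let $\widehat\Sc_u$ be the operator obtained from $\Sc_u(g)$ by substituting $X_k$ for $x_k$. Then
$$
\widehat\Sc_u\,1=\Sc_u(z),\qquad \Sc_u(g)\Sc_v(g)=\psi\bigl(\widehat\Sc_u\,\Sc_v(z)\bigr).
$$
\end{corollary}

\begin{proof}
By Theorem~\ref{monk}, $X_k=\psi^{-1}x_k\psi$. Also $\psi(1)=1$.
\end{proof}

\begin{example}\label{ex}
For $n=3$ the operators are
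\begin{align*}
X_1&=z_1+g_{12}\partial_{12}-g_{13}\partial_{13}\partial_{12}-g_{12}g_{23}\partial_{12}\partial_{13}\partial_{12},\\
X_2&=z_2+g_{12}\partial_{21}+g_{23}\partial_{23}-g_{13}\partial_{21}\partial_{23},\\
X_3&=z_3+g_{23}\partial_{32}-g_{13}\partial_{32}\partial_{31}-g_{12}g_{23}\partial_{32}\partial_{31}\partial_{32}.
\end{align*}
Excursions that leave $[1,3]$ contribute nothing to the following products. Writing $\Sc_w$ for $\Sc_w(g)$, we have
\begin{align*}
x_1\Sc_{312}&=\Sc_{4123}+g_{12}\Sc_{132}-g_{13},\\
(x_1+x_2)\Sc_{231}&=\Sc_{2413}+g_{23}\Sc_{213}+g_{13},\\
x_1\Sc_{321}&=\Sc_{4213}+g_{12}\Sc_{231}+g_{13}(\Sc_{213}-\Sc_{132})+g_{12}g_{23}.
\end{align*}
\end{example}

\section{Self-duality characterizes the quantum case}\label{sself}

We first show that $\omega$ is already needed for $n=3$.

\begin{example}
We have $\Sc_{321}(g)=x_1(x_1x_2+g_{12})$, and hence $\omega(\Sc_{321}(g))=-x_3(x_2x_3+g_{23})$. The relations of $R_3$ give
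$$
-x_3=x_1+x_2,\qquad x_2x_3+g_{23}=x_1^2-g_{12},\qquad x_1(x_2x_3+g_{23})=-g_{12}x_3-g_{13}.
$$
So $\omega(\Sc_{321}(g))=\Sc_{321}(g)-g_{13}$ in $R_3$. By Theorem~\ref{t1},
$$
\langle\Sc_{321}(g),\Sc_{321}(g)\rangle=g_{13}\ne0 .
$$
\end{example}

\begin{proof}[Proof of Theorem \ref{t3}]
Let the $g_{ab}$ take values in $A$, and let $H=A[z]/(e_1(z),\dots,e_n(z))$. The pairing $(f,h)=\partial_{w_0}(fh)$ on $H$ is perfect, and $(\Sc_u,\Sc_v)=\delta_{v,w_0u}$ by classical Poincar\'e duality. The map $\psi$ induces a linear bijection $H\to R_n\otimes_KA$ with $\langle\psi f,1\rangle=(f,1)$. The orthogonality in question is the identity
\begin{equation}\label{self}
\langle\psi f,\psi h\rangle=(f,h)\qquad(f,h\in H).
\end{equation}

We claim that \eqref{self} holds if and only if $X_k=X^*_k$ on $H$ for all $k$. If it holds, then
$$
(X_kf,h)=\langle x_k\psi f,\psi h\rangle=\langle\psi f,x_k\psi h\rangle=(f,X_kh),
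$$
so $X_k=X^*_k$ by \eqref{star}. Conversely, suppose that $X_k=X_k^*$ for all $k$. Represent $\psi h$ by a polynomial $p(x)$, so that $p(X)1=h$. Then
$$
\langle\psi f,\psi h\rangle=(p(X)f,1)=(f,p(X)1)=(f,h).
$$

An excursion whose steps all have size one crosses each edge $\{i,i+1\}$ equally often in both directions. It therefore has the same weight as its reversal, and all such excursions together contribute zero to $X_k-X^*_k$. So \eqref{self} holds if $g_{ab}=0$ for $b-a\ge2$.

Otherwise, let $d\ge2$ be minimal such that some $g_{a,a+d}\ne0$. Choose $a$ minimal with this property and put $b=a+d$. We compute the constant term of $(X_a-X^*_a)z_{a+1}^d$. Only excursions with $r=d$, that is, with $d+1$ steps, can contribute to it.

Consider such an $a$-excursion that has nonzero weight and contains an up step of size greater than one. This step has size at least $d$, so at least $d$ down steps are needed to close the excursion. Hence the excursion consists of one step $a'\to a'+d$ and $d$ down steps, where $a'\le a\le a'+d$. By the choice of $a$ we have $a'=a$. So the only such excursion is $(a,b,b-1,\dots,a+1,a)$, and its weight is $(-1)^dg_{ab}$.

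Let $h_r$ denote the complete symmetric polynomial of degree $r$. We have
$$
\partial_{a,a+1}z_{a+1}^d=-h_{d-1}(z_a,z_{a+1}),\qquad
\partial_{aj}h_r(z_a,\dots,z_{j-1})=h_{r-1}(z_a,\dots,z_j).
$$
Hence $\partial_{ab}\cdots\partial_{a,a+1}z_{a+1}^d=-1$. The reversed product kills $z_{a+1}^d$, because $b\ne a+1$ and so $\partial_{ab}z_{a+1}^d=0$. The constant term is therefore $(-1)^dg_{ab}\ne0$. Thus $X_a\ne X_a^*$ on $H$, and \eqref{self} fails.
\end{proof}

\begin{remark}
Kirillov's Conjecture~2 in \cite{kirillov} is the identity \eqref{self} written in the basis of products of elementary symmetric polynomials. So it also fails for $n\ge3$.
\end{remark}

\section{Schubert polynomials of an arbitrary matrix}\label{sgen}

In this section $G=(m_{ij})$ has zero diagonal and independent off-diagonal entries. We put $K=\Z[m_{ij}:i\ne j]$ and $R=K[x_1,\dots,x_n]$. Define $c_j\in R$ by
$$
\det\bigl(G+\diag(x)+tI\bigr)=\sum_jc_j\,t^{n-j},
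$$
and let $\Lambda=K[c_1,\dots,c_n]$. The $c_j$ do not change when $G$ is replaced by $G^T$. As in Lemma~\ref{free}, they are algebraically independent over $K$. We identify $\Lambda$ with $K[z]^{S_n}$ via $c_j\mapsto e_j(z)$, and we write $X_k=X_k(G)$.

\begin{theorem}\label{general}
The operators $X_1,\dots,X_n$ commute, and $c_j(X_1,\dots,X_n)$ is the operator of multiplication by $e_j(z)$.
\end{theorem}

\begin{proof}
It suffices to prove these statements for $X^*_k=X_k(G^T)$. In the basis $\{\Sc_w(z)\}$, the $X_k^*$ are matrices whose entries are polynomials in the $m_{ij}$ and the $e_j(z)$. So it is enough to prove the identities on the algebra
$$
F_\lambda=\C[z]/(e_j(z)-e_j(\lambda):1\le j\le n)
$$
for all complex pairs $(G,\lambda)$ in some nonempty open set.

Fix $\lambda^0\in\C^n$ with distinct coordinates. At $G=0$, the Jacobian of $x\mapsto(c_1,\dots,c_n)$ is nonzero at every permutation of $\lambda^0$. Let $(G,\lambda)$ be close to $(0,\lambda^0)$. By the implicit function theorem there are $n!$ distinct vectors $\xi$ for which $G+\diag(\xi)$ has the distinct eigenvalues $\lambda_1,\dots,\lambda_n$.

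For one such $\xi$, choose left eigenvectors $v^1,\dots,v^n$, and choose a polynomial vector $v(t)$ with $v(\lambda_a)=v^a$ for all $a$. The algebra $F_\lambda$ is the algebra of functions on the $n!$ permutations of $\lambda$, so the hypothesis of Lemma~\ref{key} holds. The values of $\Pi=\prod_iv_i(z_i)$ are the products $\prod_iv_i^{\sigma(i)}$, $\sigma\in S_n$. They are not all zero, since $\det[v^a_i]\ne0$. Thus $\Pi$ is a joint eigenvector of the $X_k^*$ with eigenvalues $\xi_k$.

The $n!$ vectors $\xi$ are distinct, so these eigenvectors form a basis of $F_\lambda$. Hence the $X_k^*$ commute, and $c_j(X^*)$ acts on each basis vector by $c_j(\xi)=e_j(\lambda)$.
\end{proof}

For $f\in R$ we have $f(X)1=f(z)+{}$terms of lower degree in $z$. So $f\mapsto f(X)1$ is a bijection $R\to K[z]$, and it is $\Lambda$-linear by Theorem~\ref{general}.

\begin{definition}
Let $\psi_G:K[z]\to R$ be the inverse of the map $f\mapsto f(X)1$. The \emph{Schubert polynomials of $G$} are $\Sc_w(G)=\psi_G(\Sc_w(z))$, $w\in S_n$.
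\end{definition}

They form a $\Lambda$-basis of $R$ and satisfy the Monk formula $x_k\psi_G(f)=\psi_G(X_kf)$. By Corollary~\ref{prod}, they specialize to Fulton's polynomials when $G$ is the off-diagonal part of \eqref{M}. Elementary symmetric polynomials still correspond to principal minors, now for every subset of the variables.

\begin{proposition}
For $I\subseteq[1,n]$, the polynomial $\psi_G\bigl(\prod_{i\in I}z_i\bigr)$ is the principal minor of $G+\diag(x)$ indexed by $I$.
\end{proposition}

\begin{proof}
Let $f$ be a squarefree monomial that does not involve $z_k$. Then $\partial_{kj}f=-f/z_j$ if $z_j$ divides $f$, and $\partial_{kj}f=0$ otherwise. So $X_kf$ is a combination of squarefree monomials in $z_k$ and the variables of $f$, and only excursions through the indices of these variables contribute. By induction, for distinct $i_1,\dots,i_p\in I$ the polynomial $X_{i_1}\cdots X_{i_p}1$ is the same for $G$ as for its principal submatrix $G_I$. The minor is a combination of squarefree monomials in the $x_i$, $i\in I$. The claim thus follows from Theorem~\ref{general} applied to $G_I$.
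\end{proof}

Let $\tau:R\to\Lambda$ be the coefficient of $\Sc_{w_0}(G)$, so that $\tau(f)=\partial_{w_0}(f(X)1)$. If $f$ has degree at most $N$ in $x$, then $\tau(f)=\partial_{w_0}f(z)$. Such $f$ span $R$ over $\Lambda$, so $G$ and $G^T$ define the same functional $\tau$.

\begin{theorem}\label{transpose}
For all $f,h\in K[z]$ we have
$$
\tau\bigl(\psi_G(f)\,\psi_{G^T}(h)\bigr)=\partial_{w_0}(fh).
$$
In particular, the dual basis of $\{\Sc_w(G)\}$ is $\{\psi_{G^T}(\Sc^*_w(z))\}$.
\end{theorem}

\begin{proof}
Put $p=\psi_{G^T}(h)$, so that $p(X^*)1=h$. By \eqref{star} and the commutativity of the operators,
\[
\tau(\psi_G(f)\,p)=\partial_{w_0}(p(X)f)=\partial_{w_0}(f\cdot p(X^*)1)=\partial_{w_0}(fh).\qedhere
\]
\end{proof}

For the matrix \eqref{M}, Theorems~\ref{dual} and~\ref{transpose} describe the same dual basis. Hence
$$
\omega(\Sc_{ww_0}(g))=\psi_{G^T}(\Sc^*_w(z)),
$$
and Fulton's involution is the Hessenberg form of matrix transposition.

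\section{Concluding remarks, special cases}\label{sfinal}

\subsection{The quantum case}
Suppose that $g_{ab}=0$ for $b-a\ge2$. Theorem~\ref{t3} then recovers the orthogonality of quantum Schubert polynomials \cite{fgp,km}. The operators $X_k$ agree with those of \cite{fgp}, since both describe multiplication by $x_k$ in the same basis.

\subsection{Hessenberg varieties}
Horiguchi and Shirato \cite{hs} consider the intersection of a regular nilpotent Hessenberg variety with the open opposite Schubert cell. They show that its coordinate ring is obtained from $R_n\otimes\C$ by setting certain $g_{ab}$ to zero; see also \cite{horiguchi}. Theorems~\ref{t1} and~\ref{monk} give each of these rings an explicit pair of dual bases and a multiplication rule.

\subsection{The additive inverse eigenvalue problem}
Given a complex matrix $G$ and $\lambda\in\C^n$, this problem asks for the vectors $\xi$ such that $G+\diag(\xi)$ has spectrum $\lambda$. Friedland \cite{friedland} proved that solutions always exist, and that there are $n!$ of them for generic $\lambda$; see \cite{cfk} for recent work. We may assume that $G$ has zero diagonal. The map $\psi_G$ identifies $F_\lambda$ with the coordinate ring of the scheme of solutions, in such a way that $X_k$ becomes multiplication by $x_k$. So for all $G$ and $\lambda$, the solutions with their multiplicities are the joint eigenvalues of the explicit commuting $n!\times n!$ matrices $X_1(G),\dots,X_n(G)$ acting on $F_\lambda$.

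\subsection{Signs}
The formula in Corollary~\ref{explicit} has signs, and we do not claim that it is free of cancellation. Some signs are unavoidable. In Example~\ref{ex}, the coefficients $g_{13}$ and $-g_{13}$ both occur in the single product $\Sc_{213}(g)\Sc_{321}(g)$. It would be interesting to find a cancellation-free form of the rule in terms of chains in the Bruhat order.

\end{document}
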